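\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dv}{div}

\title[Canonical surfaces of degrees 48 and 56]
{A short proof of Catanese's theorem on canonical surfaces of degrees 48 and 56}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese found two connected components of the moduli space of surfaces of general type, consisting of surfaces isogenous to a product, whose canonical maps are birational morphisms onto surfaces of degree $56$ in $\PP^5$ (for all members) and of degree $48$ in $\PP^4$ (for the general member). We give a short proof which uses no representation theory and no criterion for separating points. In suitable coordinates the two canonical maps are $(1:x:t_1:t_2:t_3:yt_3)$ and $(1:x:t_1:t_2:t_3)$, where $x,y,t_1,t_2,t_3$ generate the function field, so they can be inverted by inspection.

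We also determine exactly which members of the second family have a birational canonical map, and we recover Catanese's double canonical surfaces with $K^2=40$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and known results on canonical surfaces of high degree}

Consider a minimal surface of general type $S$ over $\CC$, with canonical map $\Phi\colon S\dashrightarrow\PP^{p_g-1}$, and suppose that the image $\Sigma$ of $\Phi$ is a surface. Then
\[
\deg\Phi\cdot\deg\Sigma\le K_S^2,
\]
with equality when $|K_S|$ is base point free.

\begin{defin}
Following \cite{Cat18}, we call $d:=\deg\Sigma$ the {\bf canonical degree} of $S$, and we call $S$ a {\bf canonical surface} when $\deg\Phi=1$.
\end{defin}

\begin{question}[\cite{Cat18}]
How large can $d$ be when $p_g$ is given?
\end{question}

The Bogomolov--Miyaoka--Yau inequality gives $d\le 9(p_g+1)$. For $p_g=4$, canonical surfaces of degree up to $28$ were built from bidouble covers in \cite{Cat99}. For $p_g=6$, canonically embedded surfaces of degree $24$ appear in \cite{Cat16}.

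A surface isogenous to a product is a quotient $(C_1\times C_2)/G$ of a product of curves of genus at least $2$ by a finite group acting freely. It has $K^2=8\chi(\hol)$, hence $d\le 8(p_g+1)$. Catanese showed in \cite{Cat18} that this bound is attained for $p_g=5,6$. Gleissner, Pignatelli and Rito \cite{GPR} then showed by a computer search that it is not attained for $p_g=4$ with $G$ abelian acting diagonally.

The purpose of this note is to give a simpler proof of Catanese's result. The ramification data are listed in the full statement in Section \ref{sec:main}.

\bigskip
\noindent{\bf Theorem \ref{main}} (Catanese).
{\em The moduli space of minimal surfaces of general type has two connected components, formed by regular surfaces isogenous to a product with group $(\ZZ/2)^3$, with the following properties.

{\rm I)} On the first, $p_g=6$, $K_S^2=56$, and for every $S$ the map $\Phi$ is a birational, non-injective morphism onto a surface of degree $56$ in $\PP^5$.

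{\rm II)} On the second, $p_g=5$, $K_S^2=48$, and for general branch points of $C_2\to\PP^1$ the map $\Phi$ is a birational, non-injective morphism onto a surface of degree $48$ in $\PP^4$.}
\bigskip

The word ``general'' cannot be dropped from II): Proposition \ref{exact} lists the exceptions. The second theorem of \cite{Cat18} follows from the same computation.

\bigskip
\noindent{\bf Theorem \ref{double}} (Catanese).
{\em There is a connected component with $p_g=4$, $q=0$, $K_S^2=40$ on which $\Phi$ always factors through a double cover $S\to Z$. The surface $Z$ is nodal with $K_Z^2=12$, and is canonical for general $S$.}
\bigskip

The proof in \cite{Cat18} goes through a theory designed for arbitrary finite groups. It first studies which subrepresentations of $\CC[G]$ embed $G$, or $(G\times G)/G$, in a projective space. From this it derives a birationality criterion, with one condition for points in the same fibre of $S\to\PP^1\times\PP^1$ and another for points in different fibres. It then computes the isotypic decomposition of the $1$-forms on both curves and checks the two conditions. Alessandro, Frapporti and Glei\ss ner \cite{AFG} have extended these criteria to higher dimensions and to pluricanonical maps.

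We need none of these steps. We write $\CC(S)=\CC(x,y,t_1,t_2,t_3)$, with the square roots $t_k$ scaled so that they are themselves coordinates of $\Phi$. The only computation is one application of the Hurwitz formula (Lemma \ref{key}), and it yields the following.

\bigskip
\noindent{\bf Corollary \ref{basis}.}
{\em In cases {\rm I} and {\rm II} the canonical map is, respectively,
\[
(1:x:t_1:t_2:t_3:yt_3)\qquad\text{and}\qquad(1:x:t_1:t_2:t_3).
\]}

Birationality thus amounts to recovering the single function $y$. This is immediate in case I and takes one line in case II. As in \cite{Cat18}, the fact that the families are entire connected components is quoted from the general deformation theory of surfaces isogenous to a product (Theorem \ref{moduli}). No result about canonical maps is quoted in the proofs.

The surfaces are Catanese's, and three observations are also taken from \cite{Cat18}: base points are excluded because parallel branch lines are disjoint, injectivity fails over the points with monodromy $e_1+e_2+e_3$, and in case II one should square the coordinates and use three independent quadratic polynomials. Lemma \ref{key} is an elementary instance of Pardini's description of the canonical system of an abelian cover \cite{Par}. Finding the divisor of a form from a power of it is the device used in \cite[\S3.2]{MLP}.

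\section{Equations and canonical forms of some surfaces isogenous to a product}\label{sec:eq}

Throughout, $G=(\ZZ/2)^3$ has basis $e_1,e_2,e_3$, we put $e:=e_1+e_2+e_3$, and $\{i,j,k\}=\{1,2,3\}$.

\subsection{The surfaces}
Take polynomials $a_1,a_2,a_3\in\CC[x]$ of degree $2$, and $b_1,b_2,b_3,c\in\CC[y]$ with degrees as in one row of the table below. Put $a:=a_1a_2a_3$ and $b:=b_1b_2b_3$. We assume that $a$ and $bc$ have only simple roots.
\[
\begin{array}{c|c|c|c}
\text{case}&\deg b_1,\ \deg b_2,\ \deg b_3&\deg c&n:=\deg(bc)-4\\ \hline
\mathrm{I}&3,\ 3,\ 1&4&7\\
\mathrm{II}&2,\ 2,\ 2&4&6\\
\mathrm{III}&3,\ 3,\ 1&2&5
\end{array}
\]
Case III is needed only in Section \ref{sec:double}.

Let $C_1,C_2$ be the smooth projective curves with function fields
\[
\CC(x,u_1,u_2,u_3),\quad u_k^2=a_k,\qquad\qquad
\CC(y,v_1,v_2,v_3),\quad v_k^2=\frac{c}{b_ib_j}.
\]
In each field the three radicands are independent modulo squares. So both curves are $G$-coverings of $\PP^1$, where $e_k$ changes the sign of $u_k$, respectively of $v_k$, and fixes the other generators.

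The local monodromy at a point changes the sign of those square roots whose radicand has odd order there. It is therefore $e_k$ at a root of $a_k$, $e_i+e_j$ at a root of $b_k$, $e$ at a root of $c$, and trivial elsewhere, including at infinity. By the Hurwitz formula the genera are $g_1=5$ and $g_2=2n+1$.

No nonzero element of $G$ has fixed points on both curves. Hence the diagonal action is free, and
\[
S:=(C_1\times C_2)/G
\]
is a smooth surface with $K_S$ ample. We have $q(S)=g(C_1/G)+g(C_2/G)=0$ and $\chi(\hol_S)=(g_1-1)(g_2-1)/8=n$. Thus
\begin{equation}\label{inv}
K_S^2=8n,\qquad p_g(S)=n-1.
\end{equation}

The natural map $p\colon S\to Q:=\PP^1\times\PP^1$ has degree $8$. Since $C_1\times C_2\to S$ is \'etale, $p$ has ramification index $2$ over the lines $abc=0$ and is unramified elsewhere. The functions $t_k:=u_kv_k$ are $G$-invariant, and their squares are independent modulo squares in $\CC(x,y)$. Comparing degrees gives
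\begin{equation}\label{field}
\CC(S)=\CC(x,y,t_1,t_2,t_3),\qquad t_k^2=\frac{a_kb_kc}{b}.
\end{equation}
The Galois group of $p$ is $G$, acting through the first factor, so that $e_k$ changes the sign of $t_k$ alone.

\begin{thm}[\cite{Cat00}, \cite{Cat03}; see also {\cite[Theorem 1.3]{BC}}]\label{moduli}
Let a finite abelian group $G$ act faithfully on two curves $C_1,C_2$ of genus at least $2$, with quotients $\PP^1$, and freely on $C_1\times C_2$. Let the branch points of the two coverings vary, keeping the local monodromies fixed. The resulting surfaces $(C_1\times C_2)/G$ form exactly one connected component of the moduli space of minimal surfaces of general type.
\end{thm}

An abelian covering of $\PP^1$ is determined by its branch points and local monodromies, and coordinates can be chosen so that $\infty$ is not a branch point. So in each of the three cases our equations describe all the surfaces of a connected component.

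\subsection{The canonical forms}
The function $\sqrt{ac}:=t_1t_2t_3\,b/c$ has square $ac$. Define a rational $2$-form on $S$ by
\[
\om:=\frac{dx\wedge dy}{\sqrt{ac}}.
\]
Let $L,M\subset Q$ be the lines $x=\infty$ and $y=\infty$. A nonzero polynomial $f(x,y)$ of degree at most $2$ in $x$ and at most $n$ in $y$ is a section of $\hol_Q(2,n)$. Its zero divisor is
\[
D(f):=\dv(f)+2L+nM\ \ge\ 0 .
\]

\begin{lemma}\label{key}
Let $g\in\CC(S)$ be such that $f:=g^2b$ is a polynomial as above. Then
\[
2\dv(g\om)=p^*D(f).
\]
In particular $g\om$ is holomorphic, and it vanishes exactly over $D(f)$.
\end{lemma}

\begin{proof}
On $Q$ the form $dx\wedge dy$ has divisor $-2L-2M$, and the reduced branch divisor of $p$ is $\dv(abc)+6L+(n+4)M$. The ramification divisor is half the pull-back of the latter. By the Hurwitz formula, on $S$,
\[
2\dv(dx\wedge dy)=p^*\bigl(\dv(abc)+2L+nM\bigr).
\]
Now add the divisor of $(g/\sqrt{ac})^2=f/(abc)$.
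\end{proof}

\begin{cor}\label{basis}
The forms $g\om$ are a basis of $H^0(S,K_S)$ when $g$ runs through
\[
\mathrm{I)}\ \ 1,\,x,\,t_1,\,t_2,\,t_3,\,yt_3;\qquad
\mathrm{II)}\ \ 1,\,x,\,t_1,\,t_2,\,t_3;\qquad
\mathrm{III)}\ \ t_1,\,t_2,\,t_3,\,yt_3 .
\]
\end{cor}

\begin{proof}
For $g=1,\ x,\ t_k,\ yt_3$ we get $g^2b=b,\ x^2b,\ a_kb_kc,\ y^2a_3b_3c$. By the table, those which occur in a given case have degree at most $2$ in $x$ and at most $n$ in $y$. So the listed forms are holomorphic. They are linearly independent, since $1,t_1,t_2,t_3$ are independent over $\CC(x,y)$. Their number is $n-1$, which is $p_g(S)$ by \eqref{inv}.
\end{proof}

\section{Surfaces of canonical degree 56 and 48}\label{sec:main}

In the lists of local monodromies below, an exponent counts repetitions. We write $e_k^\vee$ for the dual basis, $e^\vee:=e_1^\vee+e_2^\vee+e_3^\vee$, and $N(\chi)$ for the dimension of the eigenspace of $H^0(S,K_S)$ with character $\chi$.

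\begin{thm}[{\cite[Section 4]{Cat18}}]\label{main}
Let $C_1\to\PP^1$ have local monodromies $e_1^2,e_2^2,e_3^2$. In each of the following cases the surfaces $S=(C_1\times C_2)/G$ form a connected component of the moduli space, and $|K_S|$ is base point free for all of them.

{\rm I)} Let $C_2\to\PP^1$ have local monodromies $e^4,(e_2+e_3)^3,(e_1+e_3)^3,(e_1+e_2)$. Then $p_g=6$, $q=0$, $K_S^2=56$, and
\[
N(e^\vee)=N(e_1^\vee+e_2^\vee)=2,\qquad N(e_1^\vee+e_3^\vee)=N(e_2^\vee+e_3^\vee)=1.
\]
For every $S$, the canonical map is a birational, non-injective morphism onto a surface of degree $56$ in $\PP^5$.

{\rm II)} Let $C_2\to\PP^1$ have local monodromies $e^4,(e_2+e_3)^2,(e_1+e_3)^2,(e_1+e_2)^2$. Then $p_g=5$, $q=0$, $K_S^2=48$, and
\[
N(e^\vee)=2,\qquad N(e_i^\vee+e_j^\vee)=1 .
\]
If $b_1,b_2,b_3$ are linearly independent, as they are for general branch points of $C_2\to\PP^1$, the canonical map is a birational, non-injective morphism onto a surface of degree $48$ in $\PP^4$.
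\end{thm}

\begin{proof}
These are cases I and II of Section \ref{sec:eq}, where the components and their invariants were determined. The numbers $N(\chi)$ are read off from Corollary \ref{basis}, since $\om$ has character $e^\vee$ and $t_k\om$ has character $e_i^\vee+e_j^\vee$.

\smallskip
{\bf First step: there are no base points.}
By Lemma \ref{key}, a common zero of $\om$ and $x\om$ lies over $D(b)\cap D(x^2b)$, hence over a line $y=y_0$ with $b_k(y_0)=0$ for some $k$. On this line $b_ic$ and $b_jc$ are nonzero constants. So, above it, $t_i\om$ vanishes only over the roots of $a_i$, and $t_j\om$ only over the roots of $a_j$. These two sets of roots are disjoint.

\smallskip
{\bf Second step: $\Phi$ is birational.}
The subfield $\CC(\Sigma)\subset\CC(S)$ is generated by the functions $g$ of Corollary \ref{basis}. It contains $x,t_1,t_2,t_3$, so by \eqref{field} it suffices to show that it contains $y$.

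In case I we have $y=(yt_3)/t_3$.

In case II the field contains $t_k^2/a_k(x)=b_k\cdot c/b$ for $k=1,2,3$. The $b_k$ span the polynomials of degree at most $2$, so it contains $c/b$ and $y\cdot c/b$, and hence $y$.

Together with the first step, this gives $\deg\Sigma=K_S^2$.

\smallskip
{\bf Third step: $\Phi$ is not injective.}
Fix $x_0\in\CC$ and let $y_0$ be any of the four roots of $c$. By \eqref{field} all the $t_k$ vanish at the points over $(x_0,y_0)$. So $\Phi$ sends these points to $(1:x_0:0:\dots:0)$, whichever root $y_0$ was chosen.
\end{proof}

This completes the proof of the main theorem. The rest of the note consists of complements. We first determine the degree of $\Phi$ for every surface in case II.

\begin{prop}\label{exact}
In case {\rm II}, $\deg\Phi=2$ if
\[
b_3\in\langle b_1,b_2\rangle\quad\text{and}\quad c\in\langle b_1^2,\,b_1b_2,\,b_2^2\rangle ,
\]
where the brackets denote linear span over $\CC$. Otherwise $\deg\Phi=1$.
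\end{prop}

\begin{proof}
Put $s:=b_1/b_2$ and
\[
E:=\CC(b_1c/b,\ b_2c/b,\ b_3c/b)=\CC(s,\ b_3/b_2,\ c/b_2^2)\subset\CC(y).
\]
The field $\CC(\Sigma)$ is obtained from $E(x)$ by adjoining the three square roots $t_k$. These generate an extension of degree $8$ of $\CC(x,y)$, hence also of $E(x)$. Therefore $\deg\Phi=[\CC(y):E]$.

Since $s$ has degree $2$, this number is $2$ if $b_3/b_2$ and $c/b_2^2$ lie in $\CC(s)$, and is $1$ otherwise. The poles of these two functions are the poles of $s$, with orders $1$ and $2$ respectively. So they lie in $\CC(s)$ exactly when they are polynomials in $s$ of degrees $1$ and $2$. This is the stated condition.
\end{proof}

For example, $b_k=y^2-k$ and $c=(y^2-4)(y^2-5)$ give a surface in the second component whose canonical map has degree $2$ onto a surface of degree $24$.

\begin{rem}
The proof of case I gives $d=8(p_g+1)$ for every $p_g\ge6$. Put $n=p_g+1$ and keep $\deg c=4$. Give the $b_k$ the degrees $(3,3,n-6)$ if $n$ is odd and $(2,2,n-4)$ if $n$ is even. In Corollary \ref{basis} use the $n-1$ functions $1$, $x$ and $y^mt_k$, where $0\le 2m\le n-4-\deg b_k$. At least one $yt_k$ is among them, and the three steps go through unchanged.
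\end{rem}

\section{Double canonical surfaces}\label{sec:double}

We turn to case III. The involution $\psi:=e$ of $S$ changes the sign of $\om$ and of each $t_k$. By Corollary \ref{basis} it acts trivially on $H^0(S,K_S)$. Let $\pi\colon S\to Z:=S/\psi$ be the quotient map.

The stabilizer in $G$ of a point over $(x_0,y_0)$ is generated by the local monodromies at $x_0$ and at $y_0$. It contains $e$ exactly when $c(y_0)=0$, or when $a_k(x_0)=b_k(y_0)=0$ for some $k$.

The first condition defines a reduced divisor $R$, consisting of two disjoint copies of $C_1/\langle e\rangle$, with $2R=p^*\{c=0\}$. The second holds at $2(3+3+1)=14$ points of $Q$, each with $8/4=2$ preimages. So $\psi$ has $28$ isolated fixed points, and their images are nodes, the only singularities of $Z$. Consequently $K_S=\pi^*K_Z+R$, and the four forms of Corollary \ref{basis} descend to a basis of $H^0(Z,K_Z)$.

Subtract $R$ from the divisors of these forms. By Lemma \ref{key}, what remains is half the pull-back of the divisors of
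\[
a_1b_1,\quad a_2b_2,\quad a_3b_3,\quad y^2a_3b_3\ \in H^0(\hol_Q(2,3)).
\]
The first two vanish together only where $a_1=b_2=0$ or $a_2=b_1=0$, and there $a_3b_3\ne0$. Hence $|K_Z|$ is base point free and $R$ is the base locus of $|K_S|$. Moreover $2\pi^*K_Z$ is the class of $p^*\hol_Q(2,3)$. So $K_Z$ is ample, and $8K_Z^2=8\cdot12$.

Finally, $\CC(Z)=\CC(x,y,t_1/t_3,t_2/t_3)$, while $\CC(\Sigma)=\CC(y,t_1/t_3,t_2/t_3)$. The latter field contains $a_k/a_3=(t_k/t_3)^2\,b_3/b_k$ for all $k$. If $a_1,a_2,a_3$ are linearly independent, it contains $1/a_3$ and $x/a_3$, and so it equals $\CC(Z)$. We have proved the following.

\begin{thm}[{\cite[Section 5]{Cat18}}]\label{double}
The surfaces $(C_1\times C_2)/G$ with local monodromies $e_1^2,e_2^2,e_3^2$ and $e^2,(e_2+e_3)^3,(e_1+e_3)^3,(e_1+e_2)$ form a connected component of the moduli space, with $p_g=4$, $q=0$, $K_S^2=40$.

On each of them $\psi$ acts trivially on $H^0(S,K_S)$. Its fixed locus consists of $28$ isolated points and of two curves, whose sum is the base locus of $|K_S|$. The quotient $Z$ has $28$ nodes, $K_Z$ is ample and base point free, and $K_Z^2=12$.

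The canonical map of $S$ factors through that of $Z$. The latter is birational whenever $a_1,a_2,a_3$ are linearly independent, in particular for general branch points of $C_1\to\PP^1$.
\end{thm}

\begin{rem}
The arXiv version of \cite{Cat18} gives $14$ for the number of isolated fixed points and of nodes; this is the number of their images in $Q$. Noether's formula confirms the value $28$. Indeed $S$ and $R$ have Euler numbers $20$ and $-8$, so with $\nu$ nodes the minimal resolution of $Z$ has Euler number $(12+\nu)/2+\nu$. This must equal $12\cdot5-12=48$, whence $\nu=28$.
\end{rem}

\end{document}
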